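# Spherical downfall of cold gas onto a solid ball: existence, uniqueness and motion of the accretion shock

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cold gas released from rest around a gravitating ball is stopped by an outgoing shock wave. Far from the ball, the flow is expected to follow a similarity solution that joins free fall to a core settling into equilibrium. We prove that this solution exists if and only if the adiabatic index satisfies $\gamma>4/3$. It is unique, even when sonic points and further shocks are allowed. The result covers initially homogeneous gas and a range of power-law densities. For homogeneous diatomic gas we show that the shock constant lies between $0.0088$ and $0.0101$, which excludes the earlier estimates $0.0011$ and $0.013$. We then drop self-similarity and keep the radius of the ball finite. For $\gamma>4/3$, in every spherical flow obeying the energy and entropy inequalities, the height of the shock stays within constant factors of $\min\{gt^2,(GMt^2)^{1/3}\}$ at all times.

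## 1 Introduction

Similarity solutions are a principal tool for describing unsteady flows with strong shocks [1]. In the absence of gravity, several have recently been constructed rigorously [2, 3]. A central gravitational field adds a dimension to the similarity equations, so phase-plane arguments no longer suffice.

The problem treated here is that of Gaite and Zorzano [4]. A solid ball of mass $M$, radius $R$ and surface gravity $g$ is immersed in gas at rest, which falls onto it. They argued that the height of the resulting shock grows first as $gt^2$ and later as $(\xi_sGMt^2)^{1/3}$. They computed the similarity solution of the first regime. For the second they found the outer free fall but did not join it to an inner solution. A fit to a simulation with $\gamma=7/5$ gave them $\xi_s=0.0011$.

Similarity flows around a point mass were studied earlier by Cheng [5] and by Kazhdan and Murzina [6]. We rely on the account of these works given by Gaite [7]. Kazhdan and Murzina, using an inflow of zero energy, obtained a one-parameter expansion at the centre with no mass flux, and located the shock by trial and error. Gaite matched this expansion approximately to the fall from rest and found $\xi_s\approx0.013$. The exponent of the expansion changes sign at $\gamma=4/3$, a value that is also special for self-gravitating infall [8]. Related solutions with an absorbing centre have been computed numerically [9]. We know of no earlier proof that the matching is possible, that it is unique, or that the flow around an actual ball obeys either growth law.

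We prove these statements for initially cold gas. Theorem 1 decides existence and uniqueness of the similarity solution. Theorem 2 gives the two growth laws, up to constant factors, as a priori bounds for general flows. We do not prove that such flows converge to the similarity profile.

Section 2 sets up the equations and section 3 gives the state behind the shock. Theorem 1 is proved in section 4. Section 5 locates the shock and section 6 describes the core. Section 7 treats the ball of finite radius, and section 8 discusses what remains open. An appendix deals with sonic points.

## 2 Scales and Lagrangian fluid equations

We neglect the self-gravity of the gas and its initial pressure. The latter is the approximation made in [4] for radii well below $GM/c_0^2$, where $c_0$ is the initial sound speed. We set $GM=1$ and label each shell by its initial radius $a$. The initial density is $\rho_0a^{-\omega}$, so homogeneous gas has $\omega=0$. The radius $r(a,t)$ of a shell obeys

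$$
r_{tt}=-\frac{P_a}{\rho\,r_a}-\frac1{r^2},\qquad 
\rho=\frac{\rho_0a^{-\omega}}{J},\qquad J=\frac{r^2r_a}{a^2},\qquad \frac P\rho=KJ^{1-\gamma}. \tag{1}
$$

The entropy function $K$ of a shell is constant in smooth flow and increases at shocks. The thermal energy per unit mass is $e=P/[(\gamma-1)\rho]$. Up to a constant factor, the mass element is $dm=a^{2-\omega}da$.

We write $\nu=1+\omega$ and $\mu=(\gamma-1)/(\gamma+1)$. Until section 7 we assume

$$
-1<\omega<2\ \text{ if }\ 1<\gamma\le\tfrac53,\qquad\quad -1<\omega\le\tfrac12\ \text{ if }\ \gamma>\tfrac53 . \tag{2}
$$

Thus $0<\nu<3$, and homogeneous gas is covered for every $\gamma>1$.

For $R\to0$ we look for solutions $r=aF(\sigma)$ with $\sigma=\ln(t^{2/3}/a)$. This variable increases with time on a given shell, and inwards at a given time. A dot denotes $d/d\sigma$. Define

$$
q=-\frac{\dot F}{F},\quad p=1+q,\quad \xi=\frac{r^3}{t^2},\quad \eta=\frac49\,\xi,\quad \Pi=\frac{rP}{p\rho},\quad B=\Pi p^\gamma .
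$$

Then the velocity is $v=-2qr/(3t)$, and $J=F^3p$, $B=aKF^{4-3\gamma}$. Between shocks $aK$ is constant, so $P\propto a^{-\nu}(F^3p)^{-\gamma}$. Also $r^2r_{tt}=\eta(q^2+\frac32q-\dot p)$. Hence (1) becomes the autonomous system

$$
\dot\eta=-3p\eta,\qquad \dot B=(3\gamma-4)qB,\qquad \Big(\frac{\gamma\Pi}{p}-\eta\Big)\dot p=N, \tag{3}
$$

where

$$
N=\Pi(\nu+3\gamma q)-1-\eta\,q\big(q+\tfrac32\big).
$$

The squared Mach number of the gas relative to a surface of constant $\sigma$ is $\mathcal M=\eta p/(\gamma\Pi)$. "Subsonic" will mean $\mathcal M<1$. From (3),

$$
\frac{\dot p}{p}=\frac{N}{\gamma\Pi(1-\mathcal M)},\qquad 
\chi:=\frac{\dot{\mathcal M}}{\mathcal M}=(\gamma+1)\frac{\dot p}{p}-3-(3\gamma-1)q, \tag{4}
$$

$$
\frac{\dot N}{\gamma\Pi}=\frac{3\gamma-4}{\gamma}\,q(\nu+3\gamma q)+3\mathcal Mq\big(q+\tfrac32\big)
+\frac{\dot p}{p}\Big[3p-\nu-3\gamma q-\mathcal M\big(2q+\tfrac32\big)\Big]. \tag{5}
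$$

We shall also use a function modelled on Sedov's energy integral [1], although it is not conserved here. Let

$$
H=\frac{\eta q^2}{2}+\frac{\Pi(1+\gamma q)}{\gamma-1},\qquad V=(3-\nu)\Pi+1-H .
$$

Direct substitution gives

$$
\dot H=qV,\qquad V=-N-\tfrac32\eta pq+\delta\,\Pi(1+\gamma q),\qquad \delta=\frac{3\gamma-4}{\gamma-1}. \tag{6}
$$

The Rankine–Hugoniot conditions say that $\Pi+\eta p$ and $\eta p^2/2+\gamma\Pi p/(\gamma-1)$ are continuous at a shock. The second quantity minus the first is $H-\eta/2$, so $H$ is continuous too. By the entropy condition, gas enters a shock with $\mathcal M>1$. In the subsonic region, therefore, the flow is smooth and has a unique continuation.

By a *settling solution* we mean a similarity solution, defined for all real $\sigma$, with the following properties.

1. It is the pressureless fall from rest for $\sigma$ near $-\infty$.
2. $F$ is continuous and positive, so no gas is absorbed at the centre. The functions $p>0$ and $\Pi\ge0$ are $C^1$ outside a locally finite set. At points of this set they have finite one-sided limits, with $p>0$, and any jump is an admissible shock.
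3. $\xi\to0$ as $\sigma\to\infty$, so there is no cavity.
4. The thermal energy near the centre is finite.

To apply the last condition, note that at fixed time

$$
e\,dm=\frac{\Pi p}{\gamma-1}\,\frac{a^{3-\omega}}{r}\,|d\sigma|,\qquad 
\frac{d}{d\sigma}\ln\frac{a^{3-\omega}}{r}=q-(3-\nu). \tag{7}
$$

## 3 Outer flow: free fall and shock conditions

The fall from rest is known in parametric form [4]. Let $T=\alpha+\sin\alpha\cos\alpha$, with $0<\alpha<\pi/2$. Using the subscript 1 for the falling gas,

$$
F=\cos^2\alpha,\qquad t=\frac{a^{3/2}T}{\sqrt2},\qquad \xi=\frac{2\cos^6\alpha}{T^2},\qquad q_1=\frac{3T\sin\alpha}{2\cos^3\alpha}. \tag{8}
$$

In particular $\eta q_1^2=2\sin^2\alpha$. Since $T>2\sin\alpha\cos\alpha$, we have $q_1>3\tan^2\alpha$, that is,

$$
\sin^2\alpha<\frac{q_1}{q_1+3}. \tag{9}
$$

Free fall reaches the centre at finite $\sigma$. A settling solution must therefore have a first shock, at some value of $\alpha$. The jump conditions give the state just behind it:

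$$
p_s=\mu p_1,\qquad \Pi_s=\frac{2\eta p_s}{\gamma-1},\qquad \mathcal M_s=\frac{\gamma-1}{2\gamma},\qquad H_s=\sin^2\alpha, \tag{10}
$$

$$
\Pi_sp_s=\frac{4(\gamma-1)}{(\gamma+1)^2}\Big(1+\frac1{q_1}\Big)^2\sin^2\alpha,\qquad B_s=(\Pi_sp_s)\,p_s^{\gamma-1}. \tag{11}
$$

We call the continuation of this state the *orbit* of $\alpha$. As $\alpha$ increases, $\eta_s$ decreases and $p_s$ increases from $\mu$ to $\infty$. Let $\alpha_0$ be the value at which $p_s=1$, that is, $q_1=2/(\gamma-1)$.

For $\alpha\ge\alpha_0$, $B_s$ is increasing. Indeed, (3) with $\Pi=0$, together with (9), gives

$$
\dot p_1=q_1\big(q_1+\tfrac32\big)+\frac1\eta>\tfrac32\,q_1(q_1+2).
$$

Since $B_s\propto\eta p_1^{\gamma+1}$, its logarithmic derivative along the free fall exceeds $\frac{3}{2p_1}[(\gamma-1)q_1(q_1+2)-2]$, which is positive. In the same range $H_s/B_s\propto q_1^2/p_1^{\gamma+1}$ is decreasing. By (11), $B_s\to\infty$ as $\alpha\to\pi/2$.

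Finally, wherever $\mathcal M$ equals the constant $\mathcal M_s$, equation (4) reduces to

$$
\chi=2\nu-3-\frac2\Pi+2(\gamma+1)q-\frac{(\gamma-1)q}{2p}. \tag{12}
$$

## 4 Similarity solution with a settling core

**Theorem 1.** *Assume (2). A settling solution exists if and only if $\gamma>4/3$, and it is then unique. It has exactly one shock. Behind the shock the flow is smooth, subsonic and directed inwards, and $q$ and $\mathcal M$ decrease to zero towards the centre.*

We first identify two ways in which an orbit fails. The solution will lie between them.

### 4.1 Orbits that turn to expansion

Let $\Lambda=\nu(\gamma-1)+\max\{0,4-3\gamma\}$.

**Lemma 1.** *An orbit that contains a point with $\mu<p\le1$, $\mathcal M\le\mathcal M_s$ and $\Lambda H<1$ is not settling.*

*Proof.* Suppose that it is. Let $\Omega$ be the region $\mu\le p\le1$, $\mathcal M\le\mathcal M_s$, $\Lambda H<1$. In $\Omega$ put $x=-(\gamma+1)q/2\in[0,1]$, so that $p=1-x+\mu x$. The condition $\mathcal M\le\mathcal M_s$ means $\eta\le(\gamma-1)\Pi/(2p)$, which yields

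$$
(\gamma-1)H\le\frac{\Pi(1-x)^2}{p}\le\Pi . \tag{13}
$$

The first inequality is an equality when $\mathcal M=\mathcal M_s$. If $H\ge0$, then (13) gives

$$
V\ge1-[1-(3-\nu)(\gamma-1)]H\ge1-\Lambda H>0 .
$$

If $H<0$, then $V>1$. So $H$ does not increase in $\Omega$.

On the face $p=1$ we have $N=\nu(\gamma-1)H-1<0$, and the orbit points into $\Omega$. On the face $\mathcal M=\mathcal M_s$, with $x<1$, equation (12) reads

$$
\chi=2\nu-3-\frac2\Pi-4x+\frac{\mu x}{p}.
$$

This is negative if $\nu\le3/2$. Otherwise (2) gives $\gamma\le5/3$, so $\mu\le1/4$. The equality in (13) gives $1/\Pi>\nu(1-x)^2/p$. Using also $\nu<3$ and $(1-x)^2\le p$, we obtain

$$
\chi<6\Big[1-\frac{(1-x)^2}{p}\Big]-3-4x+\frac{\mu x}{p}=\frac{(1-x)[(2+4\mu)x-3]}{p}\le0 .
$$

The orbit can thus leave $\Omega$ only at $p=\mu$, where $H\le0$ by (13).

Suppose first that $H$ stays positive. Then the orbit stays in $\Omega$ and $V$ has a positive lower bound, so $\int|q|\,d\sigma<\infty$ by (6). Hence $B$ has a positive limit, $\dot p$ is bounded, and $q\to0$. But then $N\to\nu(\gamma-1)H(\infty)-1<0$. So $\dot p$ has a negative limit, which is impossible.

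Therefore $H\le0$ at some point. Wherever $H\le0$, whatever the Mach number, we have $q\le-1/\gamma$ and $V\ge1$, so $\dot H\le-1/\gamma$. Since $H$ is continuous at shocks, $H\to-\infty$. As $H>-\Pi$, it follows that $\Pi\to\infty$ and $\mathcal M\to0$. There are then no further shocks, and $N/\Pi\le\nu-3+o(1)$. By (4), $p$ decays exponentially. Then $\int p\,d\sigma<\infty$ and $\eta$ has a positive limit, contrary to property 3. ∎

Lemma 1 excludes every $\alpha\le\alpha_0$, because it applies at the shock itself. For $\gamma\le4/3$ we have $\Lambda=1-(3-\nu)(\gamma-1)<1$ and $H_s<1$. For $\gamma>4/3$, (9) and (2) give

$$
\Lambda H_s<\frac{2\nu(\gamma-1)}{3\gamma-1}<1 .
$$

In particular, $N<0$ behind the shock when $\alpha=\alpha_0$. From now on $\alpha>\alpha_0$.

### 4.2 Orbits that collapse

**Lemma 2.** *Let $\gamma>4/3$. An orbit that reaches $N\ge0$, having stayed subsonic with $q>0$, is not settling.*

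*Proof.* At a subsonic point with $N=0$ and $q>0$, (5) gives $\dot N>0$. So $N$ becomes positive and remains so, and $p$ increases, as long as the orbit is subsonic. The appendix shows that such an orbit cannot be continued through $\mathcal M=1$. If it is settling, it is therefore subsonic for all later $\sigma$, and $B\to\infty$.

If $p$ were bounded, we would have $\Pi\to\infty$ and $\mathcal M\to0$, and $\dot p/p$ would have a positive limit. Hence $p\to\infty$. Moreover $N>0$ implies $\Pi p>1/(3\gamma)$. By (7), the thermal energy diverges. ∎

### 4.3 Existence for $\gamma>4/3$

We use a shooting argument of Ważewski's type. While an orbit remains in the region

$$
W=\{q>0,\ N<0\},
$$

$p$, $\eta$ and $\mathcal M$ decrease, and $B$ increases at a bounded logarithmic rate. The orbit thus exists until it meets $q=0$ or $N=0$. It cannot meet both at once, because the line $p=1$, $B=1/\nu$ is invariant. So each $\alpha\in(\alpha_0,\pi/2)$ is of exactly one of three types.

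- **E:** the orbit starts in $W$ and leaves through $q=0$, with $N<0$.
- **C:** it starts with $N\ge0$, or leaves $W$ through $N=0$, with $q>0$.
- **S:** it remains in $W$ for all $\sigma$.

For type S, the inequality $N<0$ bounds $B$, so $\int q\,d\sigma<\infty$. Thus $q$ decreases to zero and $F$ has a positive limit $F_\infty$. Since $\eta\to0$ and $\dot p$ cannot have a nonzero limit,

$$
(p,B,\eta)\longrightarrow(1,1/\nu,0). \tag{14}
$$

By (7) the thermal energy is finite. Every orbit of type S is therefore settling.

Types E and C form open sets, because $\dot q<0$ and $\dot N>0$ at the respective crossings. Values of $\alpha$ slightly above $\alpha_0$ are of type E, since $q=0$ and $N<0$ at $\alpha_0$. Types E and S both require $B_s<1/\nu$, so values near $\pi/2$ are of type C. An interval is not the union of two disjoint nonempty open sets. Hence type S occurs.

### 4.4 Uniqueness

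Lemma 2 excludes type C. Lemma 1 excludes type E, since $\Lambda H=\nu\Pi<1$ at the exit point. It remains to show that only one orbit is of type S. We use a comparison argument of the kind familiar for cooperative systems.

Suppose that $\alpha<\hat\alpha$ are both of type S, and shift $\sigma$ so that both orbits start at $\sigma=0$. By section 3, initially

$$
\hat p>p,\qquad \hat B>B,\qquad \hat\eta<\eta .
$$

As long as $\hat p>p$, the ratio $\hat B/B$ increases and $\hat\eta/\eta$ decreases. At a first point with $\hat p=p$ we would therefore have

$$
N<\hat N<0,\qquad \frac{\gamma\hat\Pi}{p}-\hat\eta>\frac{\gamma\Pi}{p}-\eta>0 .
$$

By (3), $\hat p-p$ would have a positive derivative there, which is impossible. So $\hat p>p$ throughout, and $\hat B/B$ increases from a value above 1. This contradicts (14).

### 4.5 Nonexistence for $\gamma\le4/3$

Now $\delta\le0$. Behind the shock $V>0$, because $H_s<1$. As long as $q\ge0$ and $V>0$, (6) gives $N<0$. Then $p$ and $\mathcal M$ decrease, and

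$$
-\gamma\Pi\,\frac{\dot p}{p}\ge-N\ge V+|\delta|\,\Pi(1+\gamma q). \tag{15}
$$

Since $\dot\Pi=-|\delta|(\gamma-1)q\Pi-\gamma\Pi\dot p/p$, it follows that

$$
\dot\Pi\ge V,\qquad \dot V=(3-\nu)\dot\Pi-qV\ge(3-\nu-q)V. \tag{16}
$$

Hence $V$ stays positive while $q\ge0$.

If $q$ reaches zero, then $V=1-\Lambda H>0$ there, and Lemma 1 applies. This happens whenever $q\le3-\nu$ at some point. Indeed, from then on $V$ does not decrease, and (15) with $\Pi\le B\le B_s$ gives $\dot p\le-V/(\gamma B_s)$.

The only other possibility is that $q>3-\nu$ for all $\sigma$. Then $\Pi$ and $a^{3-\omega}/r$ both increase, and the thermal energy diverges by (7). This completes the proof of Theorem 1.

## 5 Position of the shock

Let $\gamma>4/3$. Two scalar inequalities confine the settling orbit closely. The first follows from (4), since $N<0$ and $q>0$:

$$
-\gamma\,\frac{\dot p}{p}\ge\frac{p^\gamma}{B}-\nu-3\gamma q . \tag{17}
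$$

For the second, put

$$
h=\frac HB,\qquad \varphi(p)=\frac{1+\gamma q}{(\gamma-1)p^\gamma},\qquad \varphi'(p)=-\gamma q\,p^{-\gamma-1}.
$$

We have $h\ge\varphi(p)$, and $h\to\varphi(1)$ at the centre. Wherever $h<\varphi(1)$, define $\tilde p=1+\tilde q\in(1,p]$ by $\varphi(\tilde p)=h$. Then (6) gives

$$
\dot h=q\Big[\frac{3-\nu}{p^\gamma}+\frac1B-3(\gamma-1)h\Big]\le q\Big[\frac1B-\frac{\nu+3\gamma\tilde q}{\tilde p^{\,\gamma}}\Big]. \tag{18}
$$

**Lemma 3.** *Let $u$ be smooth on $[1,p_*]$, with $u(1)=\nu$ and $u'>0$, and let*

$$
E[u]=p\,u'\,(p^\gamma u-\nu-3\gamma q)-\gamma(3\gamma-4)\,q\,u .
$$

*(a) If $E[u]>0$ on $(1,p_*]$, the settling solution cannot have both $p_s\le p_*$ and $1/B_s\ge u(p_*)$.*

*(b) If $E[u]<0$ on $(1,p_*]$, it cannot have both $h_s\le\varphi(p_*)$ and $1/B_s\le u(p_*)$.*

*Proof.* Let $\kappa(p)=p^{\gamma+1}u'-\gamma(3\gamma-4)q$, which is positive near $p=1$.

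(a) Otherwise $\Delta=1/B-u(p)$ starts nonnegative. By (17), $\gamma\dot\Delta\ge E[u]+\kappa\Delta$. So $\Delta$ becomes positive, stays positive, and eventually increases. But $\Delta\to0$ by (14).

(b) Otherwise, start at the last point where $h=\varphi(p_*)$. Follow the orbit until $h$ reaches $\varphi(1)$, at finite or infinite $\sigma$. Since $B$ increases, $\Delta=1/B-u(\tilde p)$ starts nonpositive. By (18),

$$
\gamma\dot\Delta\le\frac{q}{\tilde q}\,\big(E[u](\tilde p)+\kappa(\tilde p)\Delta\big).
$$

So $\Delta$ becomes negative, stays negative, and decreases near the end. But its final value is $1/B-\nu\ge0$. ∎

### 5.1 Homogeneous diatomic gas

Take $\omega=0$, $\gamma=7/5$, $p_*=3.3$, and

$$
u_+=p^{-7/5}(1+4.3\,q+0.55\,q^2),\qquad u_-=p^{-7/5}(1+4.28\,q+0.5\,q^2).
$$

The functions $p^{12/5}u_\pm'$ equal $2.9-0.62q+0.33q^2$ and $2.88-0.712q+0.3q^2$, and both are positive. With exact coefficients,

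$$
p^{7/5}E[u_+]=q\,(0.01+0.329\,q-0.462\,q^2+0.1815\,q^3),
$$

$$
p^{7/5}E[u_-]=q\,(-0.0496+0.18464\,q-0.472\,q^2+0.15\,q^3).
$$

The first is positive for $q>0$, since $0.462^2<4(0.329)(0.1815)$. For $0\le q\le1$, the second bracket is at most $-0.0496+0.18464q-0.322q^2$, which is negative. For $1\le q\le2.3$ it is also negative, because the convex function $0.18464-0.472q+0.15q^2$ is negative at both ends. So Lemma 3 applies, with

$$
u_+(p_*)=2.594,\qquad u_-(p_*)=2.535,\qquad \varphi(p_*)=1.983
$$

to three decimals. The closed formulas (8), (10) and (11) give these values:

| $\cos\alpha$ | $q_1$ | $p_s$ | $1/B_s$ | $h_s$ | $\xi$ |
|---|---|---|---|---|---|
| 0.473 | 18.669 | 3.278 | 2.598 | 2.017 | 0.01002 |
| 0.464 | 19.943 | 3.490 | 2.523 | 1.980 | 0.00888 |

Part (a) excludes the first row and, by the monotonicity shown in section 3, all smaller $\alpha$. Part (b) excludes the second row and all larger $\alpha$. Hence

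$$
\boxed{\,0.0088<\xi_s<0.0101\,} \tag{19}
$$

The shock radius lies between $0.206$ and $0.217$ times $(GMt^2)^{1/3}$.

### 5.2 The limit $\gamma\downarrow4/3$

On $p\ge1$, the function $p^\gamma/(\nu+3\gamma q)$ has its minimum $B_m<1/\nu$ at $p_m$, where

$$
p_m=1+\frac{3-\nu}{3(\gamma-1)},\qquad B_m=\frac{p_m^{\gamma-1}}{3},\qquad B_m\varphi(p_m)=\frac{p_m+1-\nu/3}{3(\gamma-1)p_m}.
$$

The last quantity exceeds 1 for $\gamma$ near $4/3$. If $B_s\ge B_m$, we would then have $h_s<\varphi(p_m)$. By (18), $h$ could never rise to $\varphi(p_m)$, although it must tend to $\varphi(1)$. Thus $B_s<B_m$, and by (11) $p_s$ stays bounded in the limit.

While $B\le B_m$, (17) gives $-\dot p/p\ge3q(B_m/B-1)$. Integrating from $B_s$ to $B_m$ with the help of (3),

$$
\frac{B_m}{B_s}-1-\ln\frac{B_m}{B_s}\le\Big(\gamma-\frac43\Big)\ln p_s .
$$

So $B_s/B_m\to1$. The shock parameter therefore tends to the unique root $\alpha\ge\alpha_0$ of

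$$
B_s(\alpha)\big|_{\gamma=4/3}=\tfrac13(3-\omega)^{1/3}. \tag{20}
$$

For $\omega=0$ this gives $\cos\alpha\approx0.3215$ and $\xi_s\approx9.2\times10^{-4}$. The shock radius does not shrink to zero as the solution disappears.

## 6 Approach to the static state

Put $b=\ln(\nu B)$. The linearization of (3) at the point (14) is

$$
\dot\eta=-3\eta,\qquad \dot q=(3-\nu)q+\frac{\nu b}{\gamma},\qquad \dot b=(3\gamma-4)q .
$$

Its negative eigenvalues are $-3$ and $-k$, where

$$
k(k+3-\nu)=\frac{\nu(3\gamma-4)}{\gamma},\qquad 0<k<3 .
$$

The strong stable manifold is the invariant line $q=b=0$, and our orbit does not lie on it. Hence $q\sim Ce^{-k\sigma}$ with $C>0$. For $\omega=0$ we get $k=2\sqrt{1-1/\gamma}-1$ and $q\propto\xi^{k/3}$. This is the exponent of Kazhdan and Murzina as quoted in [7], so the global solution does have their central behaviour.

Since $B\propto F^{4-3\gamma}$ behind the shock, each shell comes to rest at $r=F_\infty a$, with

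$$
F_\infty=(\nu B_s)^{1/(3\gamma-4)}\cos^2\alpha,\qquad \rho\to\frac{\rho_0a^{-\omega}}{F_\infty^3},\qquad \frac P\rho\to\frac{1}{\nu r}.
$$

Homogeneous gas thus forms a core of uniform density $\rho_c$. By (20),

$$
\ln\frac{\rho_c}{\rho_0}\sim\frac{2\ln3}{3\gamma-4}\qquad\text{as }\gamma\downarrow\tfrac43 .
$$

It is the compression of the core that diverges at the threshold. For $\gamma=7/5$, the table gives $0.9\times10^8<\rho_c/\rho_0<1.7\times10^8$. A shell approaches its final radius very slowly, as $t^{-2k/3}\approx t^{-0.046}$.

## 7 Crossover for a ball of finite radius

We now restore the ball and choose units with $R=GM=1$. No similarity is assumed. We consider flows in which $r(a,t)$ is absolutely continuous in $a\ge1$, with $r(1,t)=1$ and $J>0$ almost everywhere. The leading shock has reached the shell $A(t)$, where $A$ is nondecreasing and locally absolutely continuous, and $A(0)=1$. Its radius is $r_s=r(A,t)$ and its height is $x_s=r_s-1$. We require three things.

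(i) The shells $a\ge A(t)$ have fallen freely up to time $t$.

(ii) Energy is not created:

$$
\int_1^{A}\Big(\frac{v^2}{2}+e-\frac1r\Big)dm\le-\int_1^A\frac{dm}{a}.
$$

(iii) For almost every shocked shell, $K$ is at least the Rankine–Hugoniot value that it received at the leading shock.

Every piecewise smooth entropy solution with a leading shock has these properties, however many shocks lie behind it.

**Theorem 2.** *Let $\gamma>4/3$ and $\omega<2$. There are positive constants $C_1$ and $C_2$, depending only on $\gamma$ and $\omega$, such that every such flow satisfies, in dimensional form and for as long as it exists,*

$$
C_1\le\frac{x_s(t)}{\min\{gt^2,\,(GMt^2)^{1/3}\}}\le C_2 .
$$

*Proof.* The signs $\lesssim$, $\gtrsim$ and $\asymp$ hide constants that depend only on $\gamma$ and $\omega$.

*Entropy produced at the shock.* The falling gas meets the shock with relative speed $J_1A'/F^2$, where $F=r_s/A$. The jump conditions give

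$$
K_s=(1-\mu)\mu^\gamma J_1^{\gamma+1}F^{-4}A'^2 .
$$

By (8) and $T\ge\sin\alpha$,

$$
J_1=F^{3/2}\big(\cos^3\alpha+\tfrac32T\sin\alpha\big)\ge F^{3/2}.
$$

Let $f(t)\in(0,1]$ be the minimum of $r_s/A$ up to time $t$, and let $\beta=\max\{0,(3\gamma-5)/2\}$. Then $K_s\gtrsim f^\beta A'^2$ at almost all earlier times. Let $t_a$ be the time at which the shock first reaches the shell $a$. Changing variables from shell label to time, and using (iii),

$$
\int_1^aK^{-1/2}\,da'\lesssim f^{-\beta/2}\,t_a . \tag{21}
$$

No shell falls freely for longer than its free-fall time. So $t_a\lesssim a^{3/2}$ and $t_A\le t\lesssim A^{3/2}$.

*Energy needed to confine the gas.* For $1<a\le A$, put $a_1=\max\{1,a/2\}$. Hölder's inequality on $(a_1,a)$ gives

$$
(a-a_1)^{\gamma+2}\le\Big(\int KJ^{1-\gamma}da'\Big)\Big(\int J\,da'\Big)^{\gamma-1}\Big(\int K^{-1/2}da'\Big)^2 .
$$

Here $\int J\,da'\le(r^3-1)/(3a_1^2)$, with $r=r(a,t)$. By (21), the thermal energy $U_a$ of these shells therefore obeys

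$$
U_a\gtrsim f^\beta\,\frac{a^{2\gamma-\omega}(a-a_1)^{\gamma+2}}{(r^3-1)^{\gamma-1}\,t_a^2}. \tag{22}
$$

On the other hand, (ii) bounds the total thermal energy $U$:

$$
U\le\int_1^A\Big(\frac1r-\frac1a\Big)dm<\infty . \tag{23}
$$

*Early times, $A\le2$.* Put $d=A-1$. The falling shell $A$ has had acceleration at least $1/4$, so $d\ge x_s+t^2/8$. We have $f\ge1/2$, and (23) gives $U\lesssim d^2$. Then (22), with $a=A$, gives

$$
d^{\,\gamma}\lesssim x_s^{\gamma-1}t^2 .
$$

Since $x_s\le d$ and $t^2\le8d$, this forces $x_s\asymp d\asymp t^2$. As $t^2\le8$, the claim follows in this range.

*Late times, $A>2$.* Put $\ell=3(\gamma-1)$. The hypothesis $\gamma>4/3$ says that $\ell>1$. For $2\le a\le A$, (22) gives

$$
U_a\gtrsim f^\beta a^{2-\omega}(a/r)^\ell . \tag{24}
$$

Integrate against $da/a$ and use $\int_2^AU_a\,da/a\le U\ln2$. This yields

$$
\int_2^A(a/r)^\ell\,a^{1-\omega}da\lesssim f^{-\beta}U .
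$$

By (23), $U\le\int_1^A(a/r)\,a^{1-\omega}da$. Set $Y=U/A^{2-\omega}$. Hölder's inequality and $\omega<2$ now give

$$
Y\lesssim1+(f^{-\beta}Y)^{1/\ell},\qquad\text{hence}\qquad Y\lesssim f^{-\beta/(\ell-1)} .
$$

Returning to (22) with $a=A$, we find

$$
\Big(\frac{A^3}{r_s^3-1}\Big)^{\gamma-1}\frac{A^3}{t^2}\lesssim f^{-\beta\ell/(\ell-1)} . \tag{25}
$$

Since $A^3/t^2\gtrsim1$ and $\beta/(\ell-1)<1/2$, it follows that $A/r_s\lesssim f^{-1/2}$. The same bound holds at all earlier times, trivially so when $A\le2$. Taking the supremum gives $1/f\lesssim f^{-1/2}$, so $f\gtrsim1$.

The right side of (25) is therefore bounded. Each factor on the left is bounded below, so each is also bounded above. Thus $A\asymp t^{2/3}$ and $A^3\lesssim r_s^3-1\le3A^2x_s$. We conclude that $x_s\asymp A\asymp t^{2/3}$, with $t\gtrsim1$. ∎

The proof also shows that, at late times,

$$
U\lesssim A^{2-\omega},\qquad r(a,t)\gtrsim a\,(a/A)^{(2-\omega)/\ell}\quad\text{for }2\le a\le A .
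$$

On the scale of the shock, the thermal energy stays bounded and no finite fraction of the mass collects at the centre. This is the reason for requiring properties 2 and 4 of a settling solution.

## 8 Discussion

For cold gas, the matching left open in [4] has exactly one solution when $\gamma>4/3$ and none otherwise. The passage from the $t^2$ law to the $t^{2/3}$ law follows, up to constants, from the energy and entropy inequalities alone.

The estimate $\xi_s\approx0.013$ of [7] lies somewhat above the interval (19). The fitted value $0.0011$ of [4] is at least eight times too small. That simulation had $GM/c_0^2=10R$, which leaves little room for the regime $R\ll r\ll GM/c_0^2$, so the discrepancy need not indicate a numerical error.

The use of integral inequalities to bound the motion of a shock goes back, as far as we recall, to Golubyatnikov. He has also written on gravitational accretion [10], in a paper that we have not been able to consult.

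Three questions remain open. Theorem 2 is an a priori estimate, and we have not constructed global flows around a finite ball. We have not shown that $r_s^3/(GMt^2)$ converges to $\xi_s$. Finally, spherical symmetry is assumed throughout. For homogeneous gas the entropy of the core decreases outwards, since $K\propto1/a$, so one should expect convection once that symmetry is relaxed.

## Appendix: collapsing orbits do not cross the sonic surface

We consider an orbit as in Lemma 2. Thus $\alpha>\alpha_0$, and $q>0$ as long as the orbit is subsonic.

**The case $\gamma\le5/3$.** We show that $\mathcal M\le\mathcal M_s$. We have

$$
(\Pi p)^{\gamma+1}(\gamma\mathcal M)^{\gamma-1}=B^2\eta^{\gamma-1},
$$

and the logarithmic derivative of the right side is $(3\gamma-5)q-3(\gamma-1)<0$. At any point with $\mathcal M=\mathcal M_s$, therefore, $\Pi p\le\Pi_sp_s$. Here $q_1>3$, so (9) gives $(1+1/q_1)^2\sin^2\alpha<1$. By (11),

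$$
\Pi p<\frac{4(\gamma-1)}{(\gamma+1)^2}\le\frac1{\gamma+1}.
$$

Then (12) gives $\chi<2\nu-3-2(\gamma+1)<0$. So $\mathcal M$ cannot rise above $\mathcal M_s$.

**The case $\gamma>5/3$.** Now $\nu\le3/2$. Suppose that a settling solution first reaches $\mathcal M=1$ at $\sigma_*$. No shock can start from a sonic state, so the solution is continuous there, with $N\ge0$ and $q>0$. Put $c=3+(3\gamma-1)q$ and

$$
L=(1-\mathcal M)\chi=\frac{(\gamma+1)N}{\gamma\Pi}-(1-\mathcal M)\,c .
$$

If $N(\sigma_*)>0$, then just beyond $\sigma_*$

$$
\frac{d}{d\sigma}(1-\mathcal M)^2=-2\mathcal ML<0,
$$

which is impossible. So $N(\sigma_*)=0$, and $L\to0$ as $\sigma\uparrow\sigma_*$.

Differentiate the second expression for $L$, using (5) and $\dot p/p=(\chi+c)/(\gamma+1)$. The result has the form $\dot L=\lambda_0+\lambda_1\chi$, where $\lambda_0$ and $\lambda_1$ are continuous functions of the state. At $\mathcal M=1$, $N=0$, it reduces to

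$$
(\gamma+1)\Big[\frac{3\gamma-4}{\gamma}q(\nu+3\gamma q)+3q\big(q+\tfrac32\big)\Big]+(\chi+c)\big(\tfrac92-\nu-c\big)+c\chi .
$$

At that point, therefore,

$$
\lambda_1=\tfrac92-\nu>0,\qquad \lambda_0=3\big(\tfrac32-\nu\big)+\Big(6-\frac{4\nu}{\gamma}\Big)q+(6\gamma-10)q^2>0 .
$$

Hence, just before $\sigma_*$, $L>0$ implies $\dot L>0$. Because $\mathcal M$ rises to 1, $L$ is positive at points arbitrarily close to $\sigma_*$. From such a point it increases, which contradicts $L\to0$.
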